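\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\vv<#1>{{\left\langle#1\right\rangle}}
\def\CD{{\rm CD}}
\def\Deg{{\rm Deg}}
\def\cE{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Lichnerowicz-type estimates for higher Steklov eigenvalues]{Asymptotically sharp Lichnerowicz-type estimates for all Steklov eigenvalues on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the estimate $\sigma_2\geq\frac{nK}{n-1}$ of Shi and Yu for weighted graphs satisfying $\CD(K,n)$ to an estimate for every Steklov eigenvalue $\sigma_k$, under the same hypotheses. It is strictly better for each $k\geq3$. As $k\to\infty$, it tends to the optimal constant $\frac{2nK}{n-4}$ if $4<n\leq\infty$, and to infinity if $n\leq4$. We also improve the bound for $\sigma_2$ by a term involving the boundary degrees.
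\end{abstract}
\maketitle

\section{Introduction}
By a theorem of Lichnerowicz \cite{LI}, the positive Laplacian eigenvalues of a closed $n$-manifold with Ricci curvature at least $K>0$ are at least $\frac{nK}{n-1}$. The same holds on graphs \cite{BCLL,KKRT} when curvature is understood in the sense of Bakry and \'Emery \cite{BE,LY}. Shi and Yu \cite{SY1} proved this bound for the discrete Steklov eigenvalues introduced in \cite{HHW,HM}. They also showed that equality forces the boundary to have just two vertices, so the bound is attained only by the first positive eigenvalue. This paper asks how much larger the other eigenvalues have to be. We begin by fixing notation.

All graphs are finite, simple and connected. A weighted graph $(G,m,w)$ has a positive measure $m$ on its vertex set $V$ and a positive weight $w$ on its edge set $E$. We put $w_{xy}=0$ if $\{x,y\}\notin E$, and
$$q_{xy}=\frac{w_{xy}}{m_x},\quad \Deg(x)=\sum_{y}q_{xy},\quad \Delta u(x)=\sum_yq_{xy}(u(y)-u(x)).$$
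The unit weight is $m\equiv1$, $w\equiv1$. The eigenvalues of $-\Delta$ are denoted by $0=\mu_1<\mu_2\leq\cdots\leq\mu_{|V|}$. Let
\begin{align*}
2\Gamma(u,v)&=\Delta(uv)-u\Delta v-v\Delta u,\\
2\Gamma_2(u,v)&=\Delta\Gamma(u,v)-\Gamma(u,\Delta v)-\Gamma(\Delta u,v),
\end{align*}
and write $\Gamma(u)$, $\Gamma_2(u)$ when $u=v$. Thus $2\Gamma(u)(x)=\sum_yq_{xy}(u(y)-u(x))^2$. The condition $\CD(K,n)$, in which $n=\infty$ is allowed, requires that
$$\Gamma_2(u)\geq\frac1n(\Delta u)^2+K\Gamma(u)$$
at every vertex, for every $u\in\R^V$.

As in \cite{SY1}, a boundary of $G$ is a set $B\subset V$ of pairwise non-adjacent vertices, each having a neighbor in $\Omega=V\setminus B$. For $f\in\R^B$, let $u_f$ be the extension of $f$ with $\Delta u_f=0$ on $\Omega$. The Steklov eigenvalues $0=\sigma_1<\sigma_2\leq\cdots\leq\sigma_{|B|}$ are the eigenvalues of the map $\Lambda f=-(\Delta u_f)|_B$.

Throughout the paper,
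$$\lambda=\frac{nK}{n-1},\qquad\mbox{and}\qquad\lambda_*=\frac{2nK}{n-4}\quad\mbox{if }n>4.$$
For $n=\infty$ these mean $\lambda=K$ and $\lambda_*=2K$. The known estimate is the following.

\begin{thm}[\cite{BCLL,KKRT,SY1,SY2}]\label{thm-known}
If $(G,m,w)$ satisfies $\CD(K,n)$ with $K>0$ and $n>1$, then $\mu_2\geq\lambda$. For any boundary $B$ and $2\leq k\leq|B|$, one has $\sigma_k\geq\mu_k\geq\lambda$.
\end{thm}

To our knowledge, no better lower bound for $\sigma_k$ in terms of $K$, $n$ and $k$ has been available. Our main result provides one. It needs no assumption on the degrees, the weights or the size of the graph.

\begin{thm}\label{thm-main}
For each $1<n\leq\infty$ there is $c=c(n)>0$ with the following property. Let $(G,m,w,B)$ be a weighted graph with boundary satisfying $\CD(K,n)$ with $K>0$. Then, for $2\leq k\leq|B|$,
\begin{equation}\label{eq-main}
\sigma_k\geq\begin{cases}
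2K-\dfrac{K}{1+c\sqrt{k-2}}&\mbox{if }n=\infty,\\[3mm]
\lambda_*-\dfrac{\lambda_*-\lambda}{1+c(k-2)}&\mbox{if }4<n<\infty,\\[3mm]
\lambda\left(1+c\log^2(k-1)\right)&\mbox{if }n=4,\\[1mm]
\lambda(k-1)^c&\mbox{if }1<n<4.
\end{cases}
\end{equation}
\end{thm}

For $k=2$, this is the estimate of Shi and Yu, and for every $k\geq3$ the right hand side exceeds $\lambda$. The limit $\lambda_*$ and the change of behavior at $n=4$ are optimal.

\begin{thm}\label{thm-sharp}
Let $S_k(n)$ be the infimum of $\sigma_k/K$ over all $K>0$ and all weighted graphs with boundary satisfying $\CD(K,n)$ and $|B|\geq k$. Then
$$\sup_kS_k(n)=\lim_{k\to\infty}S_k(n)=\begin{cases}2&\mbox{if }n=\infty,\\ \frac{2n}{n-4}&\mbox{if }4<n<\infty,\\ \infty&\mbox{if }1<n\leq4.\end{cases}$$
Moreover, $S_k(\infty)\leq2-\frac2{k-1}$ for $k\geq4$.
\end{thm}

The exact speed of convergence remains open. For $n=\infty$, the two theorems place $2-S_k(\infty)$ between constant multiples of $k^{-1}$ and $k^{-1/2}$. We do not claim that the growth rates for $n\leq4$ are optimal.

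When $n$ is finite, the behavior for large $k$ comes from a new estimate for the Laplacian.

\begin{thm}\label{thm-Lap}
Let $(G,m,w)$ satisfy $\CD(K,n)$ with $K>0$ and $1<n<\infty$. There are $c_n,C_n>0$ depending only on $n$ such that, for $2\leq k\leq|V|$,
\begin{enumerate}
\item $\mu_k\geq\lambda_*-C_nK/k$ if $n>4$;
\item $\mu_k\geq c_nK\log^2k$ if $n=4$;
\item $\mu_k\geq c_nKk^{c_n}$ if $n<4$.
\end{enumerate}
\end{thm}

Complete graphs show that both $\lambda_*$ and the order $1/k$ in (1) are optimal. Nothing of this kind holds for $n=\infty$, since the $d$-dimensional hypercube has $\mu_2=\cdots=\mu_{d+1}=K$. So the first line of \eqref{eq-main} cannot follow from the comparison $\sigma_k\geq\mu_k$. Its factor $2$ comes from the fact that pairwise non-adjacent vertices fill at most half of a regular graph. We use the eigenfunctions with eigenvalue below $2K$ to build new edge weights for which $G$ is nearly regular.

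The bound for $\sigma_2$ itself can be improved by taking the boundary degrees into account. For $x\in B$, let
$$Y(x)=\left(1-\frac4n\right)\Deg(x)^2-2K\Deg(x)+4\sum_yq_{xy}q_{yx}.$$

\begin{thm}\label{thm-first}
Let $(G,m,w,B)$ satisfy $\CD(K,n)$ with $K>0$, $n>1$ and $|B|\geq2$. Then there is $x\in B$ such that
\begin{equation}\label{eq-first}
\sigma_2\geq\lambda+\frac{\lambda(\Deg(x)-\lambda)^2}{Y(x)+\lambda(\Deg(x)-\lambda)},
\end{equation}
and the denominator is positive. If $G$ has the unit weight and $\delta$ is the least degree of a boundary vertex, then
\begin{equation}\label{eq-unit}
\sigma_2\geq\frac{4\delta}{2\delta+K+4}\,K\geq\frac{8\delta}{5\delta+11}\,K.
\end{equation}
\end{thm}

For fixed $K$, the first coefficient in \eqref{eq-unit} tends to $2$ as $\delta\to\infty$. Hypercubes show that this limit cannot be increased.

We close with some related work. Other lower bounds for discrete Steklov eigenvalues use Cheeger-type constants \cite{HHW,HM}, the diameter of the boundary \cite{Pe}, or the number of vertices \cite{SY2}. Graphs with $\mu_2=K$ were studied by Liu, M\"unch and Peyerimhoff \cite{LMP} and by Ding, Liu and Zhou \cite{DLZ}. These papers use the fact that $\Gamma(u)$ is constant for every eigenfunction $u$ with eigenvalue $K$, and Lemmas \ref{lem-matrix} and \ref{lem-constant} below are approximate versions of that fact. Triple products of eigenfunctions are a basic tool of the spectral bootstrap on manifolds, see \cite{BH}. Here we combine their symmetry with the curvature condition.

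Section 2 treats finite $n$ and contains the proof of Theorem \ref{thm-Lap}. Section 3 treats $n=\infty$. In Section 4 we separate $\sigma_3$ from $\lambda$ and finish the proof of Theorem \ref{thm-main}. Theorems \ref{thm-first} and \ref{thm-sharp} are proved in Section 5.

\section{Estimates in finite dimension}
In this section, we prove Theorem \ref{thm-Lap}. The following conventions apply to the rest of the paper. The letter $C$ denotes absolute positive constants, and $C_n$ denotes positive constants depending only on $n$. Both may change from line to line. We write $L=-\Delta$ and
$$\int_Su=\sum_{x\in S}u(x)m_x,\qquad\|u\|_S^2=\int_Su^2,\qquad\vv<u,v>=\int uv,$$
omitting $S$ when $S=V$. The energy of $u$ is
$$\cE(u)=\vv<Lu,u>=\int\Gamma(u)=\sum_{\{x,y\}\in E}w_{xy}(u(y)-u(x))^2.$$
Multiplying $m$ and $w$ by the same constant does not change $\Delta$, so in Sections 2--4 we assume $\int1=1$. Multiplying $w$ alone by a constant multiplies $K$ and all eigenvalues by that constant. We refer to this as rescaling.

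Let $\phi_1=1,\phi_2,\dots,\phi_{|V|}$ be orthonormal with $L\phi_i=\mu_i\phi_i$, and put
$$T_{ijl}=\int\phi_i\phi_j\phi_l,\qquad s_{ijl}=\mu_i+\mu_j-\mu_l.$$
Note that $T_{ijl}$ is symmetric in all three indices. Inside sums we abbreviate these numbers to $T$ and $s$.

\begin{lem}\label{lem-triple}
Assume $\CD(K,n)$, with $n=\infty$ allowed, and let $b=4/n$. For any real numbers $c_i$, the following sums over all $i,j,l$ are nonnegative:
\begin{align}
&\sum c_ic_jT^2s,\label{eq-t1}\\
&\sum c_ic_jT^2(s^2-2Ks-b\mu_i\mu_j),\label{eq-t2}\\
&\sum c_ic_jT^2s(s^2-2Ks-b\mu_i\mu_j).\label{eq-t3}
\end{align}
\end{lem}
\begin{proof}
At each vertex, the matrices $W_{ij}=\phi_i\phi_j$, $A_{ij}=2\Gamma(\phi_i,\phi_j)$ and
$$Q_{ij}=4\Gamma_2(\phi_i,\phi_j)-4K\Gamma(\phi_i,\phi_j)-b\Delta\phi_i\Delta\phi_j$$
are positive semidefinite. The definitions of $\Gamma$ and $\Gamma_2$ give
\begin{equation}\label{eq-AQ}
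\begin{split}
A_{ij}&=(\mu_i+\mu_j-L)W_{ij},\\
Q_{ij}&=(\mu_i+\mu_j-2K-L)A_{ij}-b\mu_i\mu_jW_{ij}.
\end{split}
\end{equation}
So the coefficients of $\phi_l$ in $W_{ij}$, $A_{ij}$ and $Q_{ij}$ are $T$, $sT$ and $(s^2-2Ks-b\mu_i\mu_j)T$ respectively. By Parseval's identity, the three sums equal
$$\sum c_ic_j\vv<A_{ij},W_{ij}>,\quad\sum c_ic_j\vv<Q_{ij},W_{ij}>,\quad\sum c_ic_j\vv<Q_{ij},A_{ij}>.$$
Each of these is the integral of the trace of a product of two positive semidefinite matrices.
\end{proof}

For $\mu\geq0$, define
$$g(\mu)=\Big\|\sum_{\mu_i\leq\mu}\phi_i^2\Big\|.$$
This is a nondecreasing step function. It equals $1$ for $\mu<\mu_2$, and $g(\mu_k)\geq k$ by the Cauchy--Schwarz inequality. The next lemma bounds $g$ by its own integral.

\begin{lem}\label{lem-Volterra}
Assume $\CD(K,n)$ with $1<n<\infty$. Let $p=2$ if $n\geq4$, and $p=1$ if $n<4$. If $\mu>0$ and $\eta:=\frac{2K}\mu-1+\frac4n>0$, then
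\begin{equation}\label{eq-Volterra}
g(\mu)\leq C\left(1+\frac n\eta\right)\frac{\Theta(\mu)}{\mu^p},\quad\mbox{where }\ \Theta(\mu)=\int_0^\mu(\mu-\nu)^{p-1}g(\nu)\,d\nu.
\end{equation}
\end{lem}
\begin{proof}
Rescale so that $\mu=1$. Let $b=4/n<4$ and $I=\{i:\mu_i\leq1\}$. For $i\in I$ let $t_i=1-\mu_i\in[0,1]$, and put
$$\rho=\sum_{i\in I}\phi_i^2,\qquad\rho_1=\sum_{i\in I}t_i\phi_i^2,\qquad\rho_2=\sum_{i\in I}t_i^2\phi_i^2.$$
Unmarked sums below run over $i,j\in I$ and all $l$. We use Lemma \ref{lem-triple} with $c_i$ the indicator of $I$, together with $\sum_lT_{ijl}^2=\vv<\phi_i^2,\phi_j^2>$. Set
$$P=(s+b)(s-1)+b(1-\mu_i\mu_j)=(s^2-2Ks-b\mu_i\mu_j)+\eta s.$$
The three parts of Lemma \ref{lem-triple} give the first inequality below, and \eqref{eq-t1} and \eqref{eq-t2} give the second:
\begin{equation}\label{eq-lower}
\sum T^2(s+b)P\geq\eta\sum T^2s^2\geq\eta b\sum T^2\mu_i\mu_j=\eta b\|\rho-\rho_1\|^2.
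\end{equation}
We now bound the left hand side from above.

Suppose that $l\notin I$. Put $\tau=t_i+t_j$ and $z=s+b$. Then $z<1+b-\tau$ and $0\leq1-\mu_i\mu_j\leq\tau$, and
$$(s+b)P=-z^2(1+b-z)+bz(1-\mu_i\mu_j).$$
This is nonpositive if $z\leq0$, and at most $b\tau^2$ if $0<z\leq\tau$. If $\tau<z<1+b-\tau$, then $z(1+b-z)\geq\tau(1+b-\tau)$, so it is at most $z(\tau^2-\tau)\leq5\tau^2$. In all cases $(s+b)P\leq10(t_i^2+t_j^2)$.

Suppose that $l\in I$. Then $s=1-t_i-t_j+t_l$, and $(s+b)P$ is a polynomial in $t_i,t_j,t_l$ of degree $3$ with bounded coefficients. It has no constant term, and its linear part is
$$(1+b)\big((1+b)t_l-t_i-t_j\big).$$
The remaining part is at most $C(t_i^2+t_j^2+t_l^2)$. By the symmetry of $T$, the linear part contributes
$$(1+b)(b-1)\sum_{i,j,l\in I}T^2t_i$$
to the sum. This is nonpositive when $n\geq4$.

Using the symmetry of $T$ once more, we obtain
$$\sum T^2(s+b)P\leq C\sum T^2t_i^p=C\vv<\rho_p,\rho>\leq C\|\rho_p\|\|\rho\|.$$
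Since $\rho_1^2\leq\rho\rho_p$ pointwise, this and \eqref{eq-lower} yield
$$\|\rho\|^2\leq2\|\rho-\rho_1\|^2+2\|\rho_1\|^2\leq\left(\frac C{\eta b}+2\right)\|\rho_p\|\|\rho\|.$$
Finally $\rho_p=p\int_0^1(1-\nu)^{p-1}\sum_{\mu_i\leq\nu}\phi_i^2\,d\nu$, so $\|\rho_p\|\leq p\Theta(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Lap}]
Rescale so that $K=1$. Then $\mu_2>1$ by Theorem \ref{thm-known}, so $g=1$ on $[0,1]$. The $p$-th derivative of $\Theta$ is $g$ away from the eigenvalues.

(1) For $1\leq\mu<\lambda_*$ we have $\eta=(1-\frac4n)(\lambda_*-\mu)/\mu$. So \eqref{eq-Volterra} gives $(\lambda_*-\mu)g(\mu)\leq C_n\Theta(\mu)$. Hence
$$\Theta(\mu)=\mu-\frac12+\int_1^\mu(\mu-\nu)g(\nu)\,d\nu\leq\lambda_*+C_n\int_1^\mu\Theta(\nu)\,d\nu.$$
By Gronwall's inequality, $\Theta\leq C_n$ on $[1,\lambda_*)$. If $\mu_k<\lambda_*$, it follows that $k\leq g(\mu_k)\leq C_n/(\lambda_*-\mu_k)$, which is the assertion.

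(2) Here $\eta=2/\mu$, so $\Theta''=g\leq C\Theta/\mu$ for $\mu\geq1$. The function $Z=\Theta+\sqrt\mu\,\Theta'$ therefore satisfies $Z(1)=\frac32$ and $Z'\leq CZ/\sqrt\mu$. Thus $g\leq CZ\leq Ce^{C\sqrt\mu}$, and $\log k\leq C\sqrt{\mu_k}$.

(3) Here $\eta\geq\frac4n-1>0$, so $\Theta'=g\leq C_n\Theta/\mu$ for $\mu\geq1$. Since $\Theta(1)=1$, we get $\Theta\leq\mu^{C_n}$ and $k\leq C_n\mu_k^{C_n}$.
\end{proof}

\section{Estimates in infinite dimension}
The aim of this section is the following estimate.

\begin{thm}\label{thm-infty}
If $(G,m,w,B)$ satisfies $\CD(K,\infty)$ with $K>0$, then
$$\sigma_k\geq2K-\frac{CK}{\sqrt{k-1}}\qquad\mbox{for }2\leq k\leq|B|.$$
\end{thm}

The Steklov eigenvalues enter only through the next observation, which needs no curvature assumption.

\begin{lem}\label{lem-space}
For $2\leq k\leq|B|$, there is a subspace $\mathcal U_k\subset\R^V$ of dimension $k-1$ such that $\int u=0$ and $\cE(u)\leq\sigma_k\|u\|_B^2$ for all $u\in\mathcal U_k$.
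\end{lem}
\begin{proof}
Let $f$ range over the span of orthonormal eigenfunctions of $\Lambda$ for $\sigma_2,\dots,\sigma_k$, and take $u=u_f-\int u_f$. Since $\int_Bf=0$, we have $\|u\|_B\geq\|f\|_B$. So $f\mapsto u$ is injective, and $\cE(u)=\int_Bf\Lambda f\leq\sigma_k\|u\|_B^2$.
\end{proof}

For the rest of the section we assume $\CD(1,\infty)$, so that $\mu_2\geq1$. We also assume $\mu_2<2$, since otherwise Theorem \ref{thm-infty} follows from Theorem \ref{thm-known}. Let
$$I=\{i\geq2:\mu_i<2\},\qquad e_i=2-\mu_i\in(0,1]\ \ (i\in I),\qquad N=\sum_{i\in I}e_i^2.$$

\begin{lem}\label{lem-matrix}
One has $\displaystyle\sum_{i,j\in I}\sum_le_i^2e_j^2T^2s^2\leq CN$.
\end{lem}
\begin{proof}
Let $a_i=e_i\mu_i^{-4}$ for $i\in I$, so that $e_i/16\leq a_i\leq e_i$. Apply \eqref{eq-t3} with $c_i=a_i$ on $I$ and $c_i=0$ elsewhere. Since $T_{ij1}=\delta_{ij}$ and $s_{ii1}=2\mu_i\leq4$, separating the terms with $l=1$ gives
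\begin{equation}\label{eq-weighted}
\sum_{i,j\in I}\sum_{l\neq1}a_ia_jT^2s^2(2-s)\leq32N.
\end{equation}
The terms with $l=1$ contribute at most $16N$ to the sum in the lemma. We compare its other terms with those of \eqref{eq-weighted}.

If $\mu_l\geq2$, then $2-s\geq e_i+e_j\geq e_ie_j$. Hence $a_ia_js^2(2-s)\geq2^{-8}e_i^2e_j^2s^2$.

For the terms with $l\in I$, the symmetry of $T$ allows us to add up the three cyclic permutations of $(i,j,l)$ before comparing. Write $s_i=s_{jli}$, $s_j=s_{lij}$ and $s_l=s_{ijl}$. It is enough to show that
$$F=a_ja_ls_i^2(e_j+e_l-e_i)+a_ia_ls_j^2(e_i+e_l-e_j)+a_ia_js_l^2(e_i+e_j-e_l)$$
is at least $2^{-12}$ times
$$F'=e_j^2e_l^2s_i^2+e_i^2e_l^2s_j^2+e_i^2e_j^2s_l^2.$$
Both expressions are symmetric, so we may assume $\mu_i\leq\mu_j\leq\mu_l$. Then
$$1\leq\frac{s_i}{s_j}=\frac{\mu_l+(\mu_j-\mu_i)}{\mu_l-(\mu_j-\mu_i)}\leq\frac{2\mu_j-\mu_i}{\mu_i}\leq\min\left\{3,\frac{\mu_j^2}{\mu_i^2}\right\}.$$
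Together with $e_j\leq e_i$, this gives $a_js_i^2\leq a_is_j^2$. So the first term of $F$ is at least $-a_ia_ls_j^2(e_i-e_j)$. As $e_l\leq e_j$, we get
$$F\geq a_ia_ls_j^2e_l+a_ia_js_l^2e_i\geq2^{-8}\left(e_ie_l^2s_j^2+e_i^2e_js_l^2\right).$$
On the other hand, $s_i\leq3s_j$ gives $F'\leq10e_ie_l^2s_j^2+e_i^2e_js_l^2$. Hence $F\geq2^{-12}F'$.
\end{proof}

Define $\Phi=(e_i\phi_i)_{i\in I}:V\to\R^I$ and
$$\rho=|\Phi|^2,\qquad\tilde\rho=\sum_{i\in I}\mu_ie_i^2\phi_i^2,\qquad\gamma(x)=\sum_yq_{xy}|\Phi(y)-\Phi(x)|^2.$$
The function $\gamma$ is the degree for the edge weights $w_{xy}|\Phi(y)-\Phi(x)|^2$. We have $\int\rho=N$ and $\bar\gamma:=\int\gamma\geq2N$. By \eqref{eq-AQ} and $Q_{ii}\geq0$,
\begin{equation}\label{eq-gamma}
\gamma=2\tilde\rho-L\rho,\qquad L\gamma\leq2\gamma.
\end{equation}

\begin{lem}\label{lem-fourth}
One has
$$\sum_{\{x,y\}\in E}w_{xy}|\Phi(y)-\Phi(x)|^4+\cE(\rho)+\cE(\tilde\rho)\leq CN.$$
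\end{lem}
\begin{proof}
Let $0\leq c_i\leq2e_i^2$ for $i\in I$, let $c_i=0$ otherwise, and put $\Psi=(\sqrt{c_i}\phi_i)_{i\in I}$. On an edge $\{x,y\}$, the numbers $\Psi(y)\cdot(\Psi(y)-\Psi(x))$ and $\Psi(x)\cdot(\Psi(y)-\Psi(x))$ have difference $|\Psi(y)-\Psi(x)|^2$ and sum $|\Psi(y)|^2-|\Psi(x)|^2$. Therefore
\begin{align*}
\sum_{\{x,y\}\in E}w_{xy}|\Psi(y)-\Psi(x)|^4+\cE(|\Psi|^2)&=2\sum_{x,y\in V}w_{xy}\big(\Psi(x)\cdot(\Psi(y)-\Psi(x))\big)^2\\
&=2\sum_{i,j}c_ic_j\vv<A_{ij},W_{ij}>.
\end{align*}
The last expression equals $2\sum c_ic_jT^2s$. By \eqref{eq-t2} and Lemma \ref{lem-matrix}, it is at most $\sum c_ic_jT^2s^2\leq CN$. Now take $c_i=e_i^2$ and $c_i=\mu_ie_i^2$.
\end{proof}

We can now show that about half of the mass of a slowly varying function, or more, lies in the interior.

\begin{lem}\label{lem-half}
Let $\psi\geq0$ be a function on $V$. Then
\begin{equation}\label{eq-rough}
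\int\psi\leq16\int_\Omega\psi+C\,\frac{\sqrt{\cE(\psi)}+\|\psi\|}{\sqrt N}.
\end{equation}
If moreover $\psi\leq M$, then for every $t>0$,
\begin{equation}\label{eq-fine}
\int\psi\leq2e^{2t}\int_\Omega\psi+C\sqrt{\frac{\cE(\psi)}N}+\frac{CM}{tN}.
\end{equation}
\end{lem}
\begin{proof}
Let $h_t=e^{-tL}\gamma/\bar\gamma-1$. Then $\int h_t=0$ and $h_t\geq-1$. By the inequality in \eqref{eq-gamma}, $e^{2t}e^{-tL}\gamma$ is nondecreasing in $t$, so
\begin{equation}\label{eq-upper}
\gamma\leq e^{2t}\bar\gamma(1+h_t).
\end{equation}
By the identity in \eqref{eq-gamma}, $\mu_2\geq1$ and Lemma \ref{lem-fourth},
$$\sum_{l\geq2}\frac{\vv<h_0,\phi_l>^2}{\mu_l}\leq\frac{8\cE(\tilde\rho)+2\cE(\rho)}{\bar\gamma^2}\leq\frac CN.$$
Expanding in eigenfunctions, we deduce that
\begin{equation}\label{eq-h}
|\vv<h_t,\psi>|\leq C\sqrt{\frac{\cE(\psi)}N},\qquad\cE(h_t)\leq\frac C{t^2N},\qquad\|h_1\|^2\leq\frac CN,
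\end{equation}
where the first bound also holds for $t=0$.

Every edge $\{x,y\}$ has an end point in $\Omega$, say $y$, and
$$\psi(x)+\psi(y)\leq2\psi(y)+|\psi(y)-\psi(x)|.$$
Multiply this by $w_{xy}|\Phi(y)-\Phi(x)|^2$ and sum over the edges. The Cauchy--Schwarz inequality and Lemma \ref{lem-fourth} give
$$\int\gamma\psi\leq2\int_\Omega\gamma\psi+C\sqrt{N\cE(\psi)}.$$
Divide by $\bar\gamma$, and use \eqref{eq-h} on the left and \eqref{eq-upper} on the right. We find that, for every $\psi\geq0$,
\begin{equation}\label{eq-basic}
\int\psi\leq2e^{2t}\int_\Omega(1+h_t)\psi+C\sqrt{\frac{\cE(\psi)}N}.
\end{equation}
Taking $t=1$ and using the last bound in \eqref{eq-h} proves \eqref{eq-rough}.

To prove \eqref{eq-fine}, apply \eqref{eq-basic} to $\psi'=\psi\max\{1-h_t,0\}$. We have $(1+h_t)\psi'\leq\psi$ and
$$\int\psi'\geq\int\psi-\vv<h_t,\psi>,\qquad\sqrt{\cE(\psi')}\leq2\sqrt{\cE(\psi)}+M\sqrt{\cE(h_t)}.$$
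So \eqref{eq-fine} follows from \eqref{eq-h}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-infty}]
We may assume $K=1$ and $\sigma_k<2$. Let $r=k-1$, and let $u_1,\dots,u_r$ be a basis of $\mathcal U_k$ that is orthonormal on $V$. Put
$$R=\Big(\sum_ju_j^2\Big)^{1/2},\qquad\cE_0=\sum_j\cE(u_j).$$
Then $\|R\|^2=r$ and $\cE(R)\leq\cE_0$. By $\mu_2\geq1$ and Lemma \ref{lem-space},
\begin{equation}\label{eq-E0}
r\leq\cE_0\leq\sigma_k\|R\|_B^2\leq2r.
\end{equation}

Let $v_j=\sum_{i\in I}e_i\vv<u_j,\phi_i>\phi_i$ and $Z=(\sum_jv_j^2)^{1/2}$. Since $2e_i-e_i^2\geq e_i$ and $\int u_j=0$,
$$2\vv<u_j,v_j>-\|v_j\|^2\geq\sum_{i\in I}e_i\vv<u_j,\phi_i>^2\geq2-\cE(u_j).$$
Summing over $j$ gives
\begin{equation}\label{eq-RZ}
2r-\cE_0\leq\int(2RZ-Z^2).
\end{equation}
For a fixed vertex $x$, Bessel's inequality for the function $\sum_{i\in I}e_i\phi_i(x)\phi_i$ shows that $Z(x)^2\leq\rho(x)$. Hence $Z\leq\sqrt N+\xi$, where $\xi=|\sqrt\rho-\sqrt N|$. By Lemma \ref{lem-fourth},
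$$\|\xi\|^2\leq\frac{\|\rho-N\|^2}N\leq\frac{\cE(\rho)}N\leq C.$$

Now let $R_0=\min\{R,8\sqrt N\}$, $\psi_1=R_0^2$ and $\psi_2=2\sqrt N(R-R_0)$. At every vertex,
$$2RZ-Z^2\leq R_0^2+2(R-R_0)Z\leq\psi_1+\psi_2+2R\xi,\qquad\psi_1+8\psi_2\leq R^2.$$
Moreover $\psi_1\leq64N$ and $\cE(\psi_1)+\cE(\psi_2)+\|\psi_2\|^2\leq CNr$. Apply \eqref{eq-fine} to $\psi_1$ with $t=r^{-1/2}$, and apply \eqref{eq-rough} to $\psi_2$. Then \eqref{eq-RZ} becomes
$$2r-\cE_0\leq2e^{2t}\|R\|_\Omega^2+C\sqrt r\leq2\|R\|_\Omega^2+C\sqrt r.$$
That is, $2\|R\|_B^2\leq\cE_0+C\sqrt r$. By \eqref{eq-E0}, we have $(2-\sigma_k)\|R\|_B^2\leq C\sqrt r$ and $\|R\|_B^2\geq r/2$. Hence $2-\sigma_k\leq C/\sqrt r$.
\end{proof}

\section{The third Steklov eigenvalue and the main estimate}
The estimates obtained so far are useful for large $k$. In this section we deal with small $k$ by proving a uniform gap.

\begin{thm}\label{thm-gap}
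There is an absolute constant $c_0>0$ such that $\sigma_3\geq(1+c_0)\lambda$ whenever $(G,m,w,B)$ satisfies $\CD(K,n)$ with $K>0$, $1<n\leq\infty$ and $|B|\geq3$.
\end{thm}

Rescale so that $\lambda=1$, that is, $K=1-\frac1n$. For $0<\theta\leq\frac14$, let $\mathcal H$ be the span of the $\phi_i$ with $1\leq\mu_i\leq1+\theta$. Put
$$H(u,v)=2\Gamma(u,v)+\frac2nuv,\qquad H(v)=H(v,v),\qquad h=2+\frac2n\in[2,4).$$

\begin{lem}\label{lem-constant}
If $v\in\mathcal H$ and $\|v\|=1$, then $\|H(v)-h\|\leq C\sqrt\theta$ and $\|v^2\|\leq C$.
\end{lem}
\begin{proof}
Write $Lv=v+f$, where $f\in\mathcal H$ and $\|f\|\leq\theta$. The curvature condition for $v$ reads
$$2L\Gamma(v)\leq\frac4n\Gamma(v)+4\Gamma(v,f)-\frac4n(v+f)^2.$$
Since $L(v^2)=2v(v+f)-2\Gamma(v)$, it follows that
$$LH(v)\leq4\Gamma(v,f)-\frac4nvf\leq2\sqrt{H(v)H(f)}.$$
Let $M$ be the maximum of $\|H(u)\|$ over unit vectors $u\in\mathcal H$. By $\mu_2\geq1$ and H\"older's inequality,
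$$\Big\|H(v)-\int H(v)\Big\|^2\leq\cE(H(v))\leq2\|H(v)\|^{3/2}\|H(f)\|^{1/2}\leq2\theta M^2.$$
Also $h\leq\int H(v)\leq h+2\theta$. Taking $v$ to be a maximizer, we get $M^2\leq(h+2\theta)^2+M^2/2$. So $M\leq C$, and the first assertion follows. The second follows from
$$\|v^2\|^2-1\leq\cE(v^2)\leq4\vv<v^2,\Gamma(v)>\leq2M\|v^2\|.$$
\end{proof}

\begin{lem}\label{lem-wedge}
If $v_1,v_2\in\mathcal H$ are orthonormal, then $\|v_1\|_\Omega^2+\|v_2\|_\Omega^2\geq1-C\sqrt\theta$.
\end{lem}
\begin{proof}
Let
$$\omega(x)=\sum_yq_{xy}\big(v_1(x)v_2(y)-v_2(x)v_1(y)\big)^2.$$
The square is symmetric in $x$ and $y$, and all neighbors of a boundary vertex lie in $\Omega$. Hence $\int_B\omega\leq\int_\Omega\omega$.

For fixed $x$, the function $u=v_1(x)v_2-v_2(x)v_1$ vanishes at $x$, so $\omega(x)=H(u)(x)$. That is,
$$\omega=v_1^2H(v_2)+v_2^2H(v_1)-2v_1v_2H(v_1,v_2).$$
Lemma \ref{lem-constant} for $(v_1\pm v_2)/\sqrt2$ gives $\|H(v_1,v_2)\|\leq C\sqrt\theta$. Using the same lemma for $v_1$ and $v_2$, we obtain $\int|\omega-h(v_1^2+v_2^2)|\leq C\sqrt\theta$. Thus
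$$\int_B(v_1^2+v_2^2)\leq\int_\Omega(v_1^2+v_2^2)+C\sqrt\theta.$$
The two integrals add up to $2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gap}]
Suppose that $\sigma_3\leq1+\theta^2$. Every unit vector $u\in\mathcal U_3$ satisfies
$$1\leq\cE(u)\leq(1+\theta^2)\|u\|_B^2\leq1+\theta^2,$$
and in particular $\|u\|_\Omega\leq\theta$. Let $v$ be the orthogonal projection of $u$ to $\mathcal H$. Then $\theta\|u-v\|^2\leq\cE(u)-1\leq\theta^2$. So $\|v\|^2\geq\frac34$ and
$$\|v\|_\Omega^2\leq(\theta+\sqrt\theta)^2\leq3\theta\|v\|^2.$$
The projection of $\mathcal U_3$ is therefore two-dimensional. Applying Lemma \ref{lem-wedge} to an orthonormal basis of it, we get $6\theta\geq1-C\sqrt\theta$. This fails when $\theta$ is a small absolute constant, and we take $c_0=\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The case $k=2$ is Theorem \ref{thm-known}, so let $k\geq3$. In the four cases of \eqref{eq-main}, let $z$ be
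$$c\sqrt{k-2},\qquad c(k-2),\qquad c\log^2(k-1),\qquad c\log(k-1)$$
respectively. The right hand side of \eqref{eq-main} is then a continuous increasing function of $z$ with value $\lambda$ at $z=0$. So there is $z_0=z_0(n)>0$ such that it is at most $(1+c_0)\lambda$ for $z\leq z_0$. In this range, \eqref{eq-main} follows from Theorem \ref{thm-gap}.

Suppose that $z>z_0$, so that $1+z\leq az$ with $a=1+1/z_0$. In the first three cases, the right hand side of \eqref{eq-main} is at most
$$2K-\frac K{ac\sqrt{k-1}},\qquad\lambda_*-\frac{\lambda_*-\lambda}{ack},\qquad ac\lambda\log^2k$$
respectively. For $c=c(n)$ small enough, these are at most $\sigma_k$ by Theorem \ref{thm-infty}, Theorem \ref{thm-Lap} and $\sigma_k\geq\mu_k$. In the last case we have $k>e^{z_0/c}$. For small $c\leq c_n/2$, this gives $c_nKk^{c_n/2}\geq\lambda$, and so $\sigma_k\geq c_nKk^{c_n}\geq\lambda k^c$.
\end{proof}

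\section{Boundary degrees and sharpness}
In this section, we use the standard local expression for $\Gamma_2$ (compare \cite{LY}), which is obtained by expanding the definition. If $f(x)=0$, then
\begin{equation}\label{eq-local}
\begin{split}
4\Gamma_2(f)(x)={}&\sum_{y,z}q_{xy}q_{yz}(f(z)-2f(y))^2+2(\Delta f(x))^2\\
&-\sum_yq_{xy}(\Deg(x)+\Deg(y))f(y)^2.
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-first}]
For $y\in\Omega$, let $\Deg_b(y)=\sum_{x\in B}q_{yx}$. Fix $x\in B$, and let $f$ be $0$ at $x$, $1$ on $\Omega$ and $2$ on $B\setminus\{x\}$. This is a variant of the distance function used to bound curvature from above in \cite{KKRT,CLP}. By \eqref{eq-local},
$$4\Gamma_2(f)(x)=\sum_yq_{xy}(4q_{yx}-\Deg_b(y))+\Deg(x)^2,$$
while $2\Gamma(f)(x)=\Delta f(x)=\Deg(x)$. So $\CD(K,n)$ gives
\begin{equation}\label{eq-Y}
0<\sum_yq_{xy}\Deg_b(y)\leq Y(x).
\end{equation}

Let $u$ be the harmonic extension of an eigenfunction for $\sigma=\sigma_2$. Given $\alpha\in\R^B$, let $v=(1-\alpha)u$ on $B$ and $v=u$ on $\Omega$. Write $D=\Deg$. Then
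$$\cE(v)=\int_B(\sigma-2\sigma\alpha+D\alpha^2)u^2.$$
On $B$ we have $Lv=(\sigma-D\alpha)u$. For $y\in\Omega$ we have $Lv(y)=\sum_{x\in B}q_{yx}\alpha(x)u(x)$, so the Cauchy--Schwarz inequality and \eqref{eq-Y} give $\|Lv\|_\Omega^2\leq\int_BY\alpha^2u^2$. Since $\mu_2\geq\lambda$, we also have $\|Lv\|^2\geq\lambda\cE(v)$. Altogether,
$$\sum_{x\in B}m_xu(x)^2p_x(\alpha(x))\geq0,$$
where, with $D$ and $Y$ evaluated at $x$,
$$p_x(t)=\big(Y+D(D-\lambda)\big)t^2-2\sigma(D-\lambda)t+\sigma(\sigma-\lambda).$$
As $\alpha$ is arbitrary, there is $x\in B$ such that $p_x\geq0$ on $\R$.

The leading coefficient $a$ of this $p_x$ is nonnegative. If it were zero, then $D=\lambda$ and hence $a=Y>0$, a contradiction. So $a>0$, and the discriminant gives
$$\sigma\big(a-(D-\lambda)^2\big)\geq\lambda a>0.$$
Since $a-(D-\lambda)^2=Y+\lambda(D-\lambda)$, this is \eqref{eq-first}.

For the unit weight we use only $\CD(K,\infty)$, so that $\lambda=K$ and $Y=D(D-2K+4)$. Then $p_x(\frac\sigma{2D})\geq0$ reads $\sigma\geq\frac{4DK}{2D+K+4}$, and the right hand side increases with $D$. Finally, $\Deg_b(y)\geq1$ for every neighbor $y$ of a boundary vertex. So \eqref{eq-Y} gives $2K\leq\delta+3$, and \eqref{eq-unit} follows.
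\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
The lower bounds follow from Theorem \ref{thm-main}. For the upper bound, let $4<n\leq\infty$, $K>0$, $\varepsilon>0$ and $D=(2K+\varepsilon)/(1-\frac4n)$. Take the star with center $o$ and $k$ leaves, and let $B$ be the set of leaves. For $x\in B$, set
$$m_o=1,\qquad m_x=\frac\varepsilon{kD},\qquad w_{ox}=\frac\varepsilon k.$$
Then $\Deg(o)=\varepsilon$, $\Deg(x)=D$ and $\sigma_2=\cdots=\sigma_k=D$. If $f(o)=0$, then \eqref{eq-local} gives
$$4\Gamma_2(f)(o)=2(3D-\varepsilon)\Gamma(f)(o)+2(\Delta f(o))^2,$$
and $3D-\varepsilon\geq2K$. If $x\in B$ and $f(x)=0$, it gives
$$4\Gamma_2(f)(x)\geq D(D-\varepsilon)f(o)^2=4K\Gamma(f)(x)+\frac4n(\Delta f(x))^2.$$
So the star satisfies $\CD(K,n)$. Letting $\varepsilon\to0$, we get $S_k(n)\leq\lambda_*/K$ for all $k$.

For the last assertion, take the hypercube $\{-1,1\}^d$ with $d=k-1\geq3$ and the unit weight. It satisfies $\CD(2,\infty)$, see \cite{KKRT,CLP}. Let $B=\{x:x_1\cdots x_d=1\}$. The $d$ coordinate functions are orthogonal on $B$. The harmonic extension of $x_i|_B$ equals $(1-\frac2d)x_i$ on $\Omega$, so $\Lambda x_i=(4-\frac4d)x_i$. Hence $\sigma_{d+1}/K\leq2-\frac2d$.
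\end{proof}

It remains to justify the comment after Theorem \ref{thm-Lap}. On the complete graph with $k$ vertices and the unit weight, \eqref{eq-local} reads
$$4\Gamma_2(f)(x)=3k\sum_yf(y)^2-2\Big(\sum_yf(y)\Big)^2.$$
By the Cauchy--Schwarz inequality, $\CD(K,n)$ holds with $2K=k+2-\frac4n(k-1)$, as in \cite{CLP}. For $n>4$ we then have $\mu_k=k$ and $\lambda_*=k+\frac{2n+4}{n-4}$. So $\lambda_*-\mu_k$ is of order $K/k$.

\end{document}
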